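\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\wcol}{wcol}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title[Lacon-, Shrub- and Parity-Decompositions: A Short Proof]
{Lacon-, Shrub- and Parity-Decompositions:\\ A Short Proof of Dreier's Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
First-order transductions of bounded expansion classes can be dense, yet they
retain much of the structure of sparse graphs. Dreier showed that they are
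exactly the classes with sparse lacon-, shrub- or parity-decompositions.

We give a short, elementary proof of this theorem. It uses no logical types and
neither Gaifman's theorem nor any form of the Feferman--Vaught theorem.
Quantifiers are handled by one observation about covering a set of small
diameter, and each decomposition is written down in a single step.
\end{abstract}

\maketitle

\section{Introduction}

Sparsity is one of the most reliable sources of efficient graph algorithms. For
instance, Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT13} evaluate any fixed
first-order sentence in linear time on any class of \emph{bounded expansion}.
Such classes include the planar graphs and all classes of bounded degree. Many
dense graphs, such as complements or squares of planar graphs, are hardly more
complicated, because a first-order formula defines their edges inside a sparse
graph. Classes that arise in this way from bounded expansion classes are said to
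have \emph{structurally bounded expansion}.

One would like to describe these classes without reference to logic.
Gajarsk\'y et al.~\cite{GKN20} did so with low shrubdepth covers, by means of
quantifier elimination. Dreier~\cite{Dre23} then showed that the arbitrary
formula can be traded for any one of three very simple decoding rules, which
give \emph{lacon-, shrub- and parity-decompositions}. His proof rests on a
localized Feferman--Vaught theorem, and so does the later construction of
\emph{bushes}~\cite{DGK22}. Recently, Dreier, Gajarsk\'y and
Pilipczuk~\cite{DGP26} computed related sparse encodings in polynomial time.
Their route uses Haussler's packing lemma, the neighborhood complexity bounds
of~\cite{PST18}, and a theorem of Dvo\v{r}\'ak on induced subdivisions.

In this paper we reprove Dreier's theorem in full. The only results that we use
without proof are the standard properties of coloring numbers in
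Fact~\ref{fact:col}, which the original proof uses as well.

\subsection{The Three Decompositions}

All three notions come from~\cite{Dre23}. Each stores a graph $G$ in an
auxiliary graph that may be much sparser than $G$.

\begin{defi}[Lacon-decomposition]
Let $L$ be a bipartite graph whose sides are the set $T=V(G)$ of \emph{targets}
and a set $H$ of \emph{hidden} vertices, where each $h\in H$ has a label
$\ell(h)\in\{0,1\}$. Let $\pi$ be a linear order on $V(L)$ that puts $H$ before
$T$. Suppose that any two targets, equal or not, have a common neighbor, and call
the largest one their \emph{dominant vertex}. Then $(L,\pi)$ is a
\emph{lacon-decomposition} of $G$ if distinct targets are adjacent in $G$ exactly
when their dominant vertex has label~$1$.
\end{defi}

\begin{defi}[Shrub-decomposition]
A \emph{shrub-decomposition} of $G$ \emph{with one color and diameter at most
$d$} consists of a graph $F$ of diameter at most $d$ and a \emph{signature}
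$S\subseteq\{1,\dots,d\}$. The vertices of degree one in $F$ must be precisely
the vertices of $G$, and two of them must be adjacent in $G$ exactly when their
distance in $F$ lies in $S$.
\end{defi}

The general definition also lets adjacency depend on vertex colors. The theorem
concerns only the most restrictive case of one color.

\begin{defi}[Parity-decomposition]
A \emph{parity-decomposition} of $G$ is a bipartite graph $P$ with sides
$T=V(G)$ and $H$ such that distinct targets are adjacent in $G$ exactly when they
have an odd number of common neighbors in $P$. Its \emph{target-degree} is the
largest degree of a vertex in $T$.
\end{defi}

\subsection{Coloring Numbers and Bounded Expansion}

Let $\sigma$ be a linear order on the vertices of a graph $G$, and let
$r\in\N\cup\{\infty\}$. A vertex $u$ is \emph{weakly $r$-reachable} from $v$ if
some walk of length at most $r$ from $v$ to $u$ has $u$ as its smallest vertex.
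It is \emph{$r$-reachable} from $v$ if the walk can be chosen so that, in
addition, none of its vertices other than $u$ is smaller than $v$. Using paths in
place of walks gives the same notions. We write $W_r^G(v)$ for the set of
vertices weakly $r$-reachable from $v$. The largest size of such a set is
$\wcol_r(G,\sigma)$, and the largest number of vertices $r$-reachable from one
vertex is $\col_r(G,\sigma)$.

\begin{fact}\label{fact:col}\leavevmode
\begin{enumerate}
\item[(a)] For finite $r$ we have
$\col_r(G,\sigma)\le\wcol_r(G,\sigma)\le\col_r(G,\sigma)^r$ \cite{KY03}.
\item[(b)] A class has bounded expansion if and only if, for some function $f$,
each of its graphs $G$ has an order $\sigma$ with $\col_r(G,\sigma)\le f(r)$ for
all $r\in\N$ \cite{Zhu09,HK21}.
\item[(c)] The minimum of $\wcol_\infty(G,\sigma)$ over all $\sigma$ is the
treedepth of $G$, and the minimum of $\col_\infty(G,\sigma)$ is its treewidth plus
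one \cite{NO12,GKR18}.
\end{enumerate}
\end{fact}

As in~\cite{Dre23}, the reader may take (b) as the definition of bounded
expansion. By (a), it holds equally with $\wcol_r$ in place of $\col_r$.

\subsection{Main Result}

We prove the following theorem. Transductions are defined in
Section~\ref{sec:prelim}.

\begin{thm}[Dreier~\cite{Dre23}]\label{thm:main}
For every graph class $\G$, the four conditions below are equivalent.
\begin{enumerate}
\item $\G$ has structurally bounded expansion: $\G\subseteq\tau(\G')$ for some
transduction $\tau$ and some class $\G'$ of bounded expansion.
\item For some function $f$, each graph in $\G$ has a lacon-decomposition
$(L,\pi)$ with $\col_r(L,\pi)\le f(r)$ for all $r\in\N$.
\item For some signature $S$, number $d$ and class $\G'$ of bounded expansion,
each graph in $\G$ has a shrub-decomposition $(F,S)$ with one color, diameter at
most $d$ and $F\in\G'$.
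\item For some number $d$ and class $\G'$ of bounded expansion, each graph in
$\G$ has a parity-decomposition $P\in\G'$ of target-degree at most $d$.
\end{enumerate}
\end{thm}

The same constructions yield the two side results of~\cite{Dre23}.

\begin{thm}[Dreier~\cite{Dre23}]\label{thm:side}
Theorem~\ref{thm:main} remains true if ``bounded expansion'' is replaced
throughout by ``bounded treedepth'' and the bound in \textup{(2)} by a constant
bound on $\wcol_\infty(L,\pi)$. The same holds for ``bounded treewidth'' and
$\col_\infty(L,\pi)$.
\end{thm}

\subsection{Locality Without Types}

A vertex set $U$ \emph{$s$-separates} two distinct vertices if every path of
length at most $s$ between them contains a vertex of $U$, possibly as an
endpoint. The next lemma is all that we need to know about arbitrary formulas.

\begin{lem}[Locality]\label{lem:local}
For every formula $\phi(x,y)$ of quantifier rank $q$ and every $b\in\N$ there is
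a number $m$ with the following property. For every labeled graph $G$ and every
set $U$ of at most $b$ vertices, there is a coloring
$c\colon V(G)\to\{1,\dots,m\}$ such that, for distinct vertices $v,w$ that are
$4^q$-separated by $U$, the pair $(c(v),c(w))$ determines whether
$G\models\phi(v,w)$.
\end{lem}

The statement is known, as it follows from the localized Feferman--Vaught
theorem. Pilipczuk, Siebertz and Toru\'nczyk~\cite[Lemma~15]{PST18} derive that
theorem from Gaifman's theorem~\cite{Gai82} and the classical composition
theorem. Dreier~\cite[Section~9]{Dre23} proves it by comparing the sizes of
maximum scattered sets. These results, like the recent locality theorems
of~\cite{DT26,GS26}, produce \emph{formulas} that work in all graphs at once.

Theorem~\ref{thm:main} needs much less, since the coloring may be chosen anew
for each graph and need not be definable. We therefore fix the graph and work
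with \emph{arbitrary} relations that hold only on tuples of small diameter. Up to
a factor of four in the diameter, Boolean combinations of such relations are
closed under quantification, and this takes only a few lines to check. The
relations are a semantic version of the strongly local formulas of
Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO17}. A normal form for
transductions in terms of those formulas is deduced from Gaifman's theorem
in~\cite{NOS22}. We have not seen the direct closure argument elsewhere.

\subsection{Techniques and Outline}

We keep Dreier's central combinatorial idea: if $u$ is the largest vertex weakly
$s$-reachable from both $t$ and $t'$, then the vertices weakly $2s$-reachable
from $u$ $s$-separate $t$ and $t'$. We also keep, with small adjustments, his way
of obtaining a shrub-decomposition by subdividing edges. Besides the new proof of
locality, there are three simplifications.

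\begin{itemize}
\item In~\cite{Dre23}, a \emph{directed} lacon-decomposition is built first, and
an iterative procedure then makes it undirected. We use one hidden vertex for
each vertex $u$ and each set of one or two colors, and let singletons override
pairs. This is already a lacon-decomposition (Section~\ref{sec:lacon}). It is an
ordered analogue of the familiar way to flip the edges between two sets by three
subset complementations, used for example in~\cite{NOS22}.
\item A second iterative procedure in~\cite{Dre23} produces the
parity-decomposition. We describe its output in closed form, and correctness
becomes a one-line count (Section~\ref{sec:parity}).
\item The coloring numbers of both constructions are bounded by one short lemma
(Lemma~\ref{lem:lift}), which isolates an argument that appears three times
in~\cite{Dre23}.
\end{itemize}

Shrub-decompositions are treated in Section~\ref{sec:shrub}.
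Section~\ref{sec:proofs} assembles the theorems, and Section~\ref{sec:local}
proves Lemma~\ref{lem:local}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. A \emph{labeled graph} may carry additional unary
relations, and additional binary relations that hold only between equal or
adjacent vertices. All formulas are first-order.

\step{Transductions.}
A \emph{transduction} $\tau$ processes a graph $G$ in three stages. First it adds
a fixed number of arbitrary unary relations. Next it takes a fixed number $k$ of
copies of the result, joins any two copies of the same vertex by a specially
labeled edge, and marks each copy of $G$ by a unary relation. Call this labeled
graph $G'$. Finally, provided that $G'$ satisfies a fixed sentence, $\tau$ outputs
the graph whose vertices are those satisfying a fixed formula $\nu(x)$ in $G'$
and whose edges are the pairs of distinct such vertices satisfying a fixed
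formula $\phi(x,y)$. Here $\phi$ is symmetric, as one ensures by passing to
$\phi(x,y)\lor\phi(y,x)$. The set of possible outputs is $\tau(G)$, and
$\tau(\G')=\bigcup_{G\in\G'}\tau(G)$.

\step{Lifting Walks.}
A bipartite graph inherits the sparsity of $G$ if each hidden vertex can be
placed at a vertex of $G$ that all its neighbors weakly reach.

\begin{lem}\label{lem:lift}
Let $G$ be a graph with order $\sigma$, and let $B$ be a bipartite graph with
sides $T\subseteq V(G)$ and $H$. Let $p\colon H\to V(G)$ be at most $b$-to-one,
with $p(h)\in W_s^G(t)$ for every edge $th$ of $B$. If $\pi$ lists first $H$, in
nondecreasing order of $p$, and then $T$, then
\[
\wcol_r(B,\pi)\le 1+b\cdot\wcol_{sr}(G,\sigma)\quad\text{for all }r.
\]
\end{lem}

\begin{proof}
Put $p(t)=t$ for $t\in T$. Let $h\in W_r^B(v)$ with $h\ne v$, and take a walk
witnessing this. The walk meets $H$, so its smallest vertex $h$ lies in $H$.
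Replace each edge $th'$ of the walk by a walk in $G$ of length at most $s$
between $t$ and $p(h')$ whose smallest vertex is $p(h')$. Since $p(h')\ge p(h)$,
the resulting walk shows that $p(h)\in W_{sr}^G(p(v))$. This leaves at most
$b\cdot\wcol_{sr}(G,\sigma)$ possibilities for $h$.
\end{proof}

\section{Transductions of Sparse Graphs Have Sparse Lacon-Decompositions}
\label{sec:lacon}

\begin{lem}\label{lem:lacon}
For every transduction $\tau$ there are a number $s$ and a function $g$ such
that, for every graph $G$ with order $\sigma$, every $D\in\tau(G)$ has a
lacon-decomposition $(L,\pi)$ with
\[
\wcol_r(L,\pi)\le g\bigl(\wcol_{2s}(G,\sigma)\bigr)\cdot\wcol_{sr}(G,\sigma)
\quad\text{for all }r.
\]
\end{lem}

\begin{proof}
Let $D$ be obtained from $G$ through $k$, $G'$ and $\phi$ as in
Section~\ref{sec:prelim}. Put $s=4^q$, where $q$ is the quantifier rank of
$\phi$. Let $G^+$ be $G'$ with an extra vertex adjacent to all others. Let
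$\sigma^+$ start with the extra vertex and then follow $\sigma$, keeping the
copies of each vertex together. A walk in $G'$ projects to a walk in $G$ that is
no longer, so
\begin{equation}\label{eq:copy}
\wcol_r(G^+,\sigma^+)\le 1+k\cdot\wcol_r(G,\sigma)\quad\text{for all }r.
\end{equation}
Below, the sets $W_r$ are taken in $G^+$, while $\phi$ and separation refer to
$G'$.

\step{Construction.}
For each $u\in V(G^+)$, apply Lemma~\ref{lem:local} to $\phi$, $G'$ and the set
$U_u=W_{2s}(u)\cap V(G')$. This gives colorings
$c_u\colon V(G')\to\{1,\dots,m\}$, where $m$ depends only on $\tau$ and
$\wcol_{2s}(G,\sigma)$. The hidden vertices of $L$ are the pairs $(u,A)$, where
$u\in V(G^+)$ and $A$ is a set of one or two colors. For a target $t\in V(D)$,
\[
t\text{ is adjacent to }(u,A)\quad\iff\quad u\in W_s(t)\text{ and }c_u(t)\in A.
\]
The order $\pi$ sorts the hidden vertices by $u$, and for equal $u$ puts the
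two-element sets before the singletons. The targets come last. A hidden vertex
gets label $1$ if it is the dominant vertex of the two ends of some edge of $D$,
and label $0$ otherwise.

\step{Correctness.}
Let $t,t'$ be targets. The set $W_s(t)\cap W_s(t')$ contains the extra vertex, so
it has a largest element $u$. No common neighbor of $t$ and $t'$ has a first
coordinate larger than $u$, and $(u,A)$ is a common neighbor exactly when $A$
contains $c_u(t)$ and $c_u(t')$. If these colors differ, there is only one such
$A$. If they agree, the singleton comes last. In both cases the dominant vertex
is
\[
\bigl(u,\{c_u(t),c_u(t')\}\bigr).
\]

If $t\ne t'$, then $U_u$ $s$-separates them. Indeed, let $w$ be the smallest
vertex on a path of length at most $s$ from $t$ to $t'$ in $G'$. Then
$w\in W_s(t)\cap W_s(t')$, so $w\le u$. Joining at $t$ the walks that witness
$u,w\in W_s(t)$ shows that $w\in W_{2s}(u)$.

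Thus all pairs of distinct targets with dominant vertex $(u,A)$ are $s$-separated
by $U_u$ and have color set $A$ under $c_u$. By the choice of $c_u$ and the
symmetry of $\phi$, either all of them are edges of $D$ or none is. Hence
$(L,\pi)$ is a lacon-decomposition of $D$.

\step{Coloring Numbers.}
Lemma~\ref{lem:lift}, applied to $G^+$ and $p(u,A)=u$, gives
$\wcol_r(L,\pi)\le 1+m^2\wcol_{sr}(G^+,\sigma^+)$. Now use~\eqref{eq:copy}.
\end{proof}

\section{From Lacon- to Shrub-Decompositions}\label{sec:shrub}

The construction is that of~\cite[Section~6]{Dre23}, with two adjustments. Path
lengths grow in steps of four rather than two, so that distances modulo four
depend only on labels. We also add leaves and triangles to control which
vertices have degree one.

\begin{lem}\label{lem:shrub}
Let $(L,\pi)$ be a lacon-decomposition of $G$ whose targets have degree at most
$d$, and let $S$ consist of the multiples of four in $\{1,\dots,32d+6\}$. Then
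$G$ has a shrub-decomposition $(F,S)$ with one color and diameter at most
$32d+6$, and $F$ has an order $\pi'$ with
$\wcol_r(F,\pi')\le 8d+2\wcol_r(L,\pi)$ for all $r$.
\end{lem}

\begin{proof}
Discard the isolated hidden vertices of $L$. Whenever $h$ is the $i$th largest
neighbor of a target $t$, replace the edge $th$ by a path of length
$4(d+i)+\ell(h)$. These lengths lie between $4d+4$ and $8d+1$. Attach a new leaf
$t^*$ to each target $t$, and a triangle with two new vertices to each hidden
vertex. In the resulting graph $F$, the vertices of degree one are precisely the
leaves $t^*$. They play the role of $V(G)$.

Let $t\ne t'$ be targets. A path between them in $L$ has either two edges or at
least four. In $F$ its length becomes at most $16d+2$ or at least $16d+16$,
respectively. So a shortest path in $F$ runs through a single hidden vertex $h$.
If $h$ is the $i$th largest neighbor of $t$ and the $j$th largest of $t'$, then
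the route from $t^*$ to $t'^*$ through $h$ has length
\[
8d+4(i+j)+2\ell(h)+2.
\]
The dominant vertex is the unique minimizer of $i+j$, and hence of this length.
The distance is therefore a multiple of four exactly when the dominant vertex has
label~$1$. Every vertex of $F$ is within distance $8d+2$ of a target, so the
diameter is at most $2(8d+2)+16d+2=32d+6$.

Let $\pi'$ follow $\pi$ and put all new vertices last. For $v\in V(L)$ we have
$W_r^F(v)\subseteq W_r^L(v)$. A new vertex $v$ lies in a component $K$ of
$F-V(L)$ with at most $8d$ vertices and at most two neighbors in $V(L)$. Each
vertex of $W_r^F(v)\setminus K$ is weakly $r$-reachable from one of these
neighbors, which gives the bound.
\end{proof}

\section{From Lacon- to Parity-Decompositions}\label{sec:parity}

We make the labels of the common neighbors in $L$ the binary digits of the
number of common neighbors in $P$.

\begin{lem}\label{lem:parity}
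Let $(L,\pi)$ be a lacon-decomposition of $G$ whose targets have degree at most
$d$. Then $G$ has a parity-decomposition $P$ of target-degree at most $2^d$, and
$P$ has an order $\pi'$ with
$\wcol_r(P,\pi')\le 1+2^{\wcol_2(L,\pi)}\cdot\wcol_r(L,\pi)$ for all $r$.
\end{lem}

\begin{proof}
The hidden vertices of $P$ are the nonempty sets $X$ of hidden vertices of $L$
that have a common neighbor and satisfy $\ell(\min X)=1$. A target $t$ is
adjacent to $X$ if $X\subseteq N_L(t)$, so its degree is at most $2^d$.

Let $h_0>h_1>\dots>h_n$ be the common neighbors of two distinct targets in $L$.
Exactly $2^i$ subsets of $\{h_0,\dots,h_n\}$ have minimum $h_i$. In $P$, the two
targets therefore have $\sum_{i=0}^n 2^i\ell(h_i)$ common neighbors. This number
is odd exactly when the dominant vertex $h_0$ has label~$1$.

Finally, put $p(X)=\max X$. Then $p(X)\in W_1^L(t)$ for every edge $tX$ of $P$.
Since the members of $X$ have a common neighbor, $X\subseteq W_2^L(p(X))$, so $p$
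is at most $2^{\wcol_2(L,\pi)}$-to-one. Apply Lemma~\ref{lem:lift} to $(L,\pi)$
and $B=P$ with $s=1$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:side}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\leavevmode
\begin{itemize}
\item (1) $\Rightarrow$ (2). By Fact~\ref{fact:col}, each $G\in\G'$ has an order
$\sigma$ for which $\wcol_r(G,\sigma)$ is bounded in terms of $r$ and $\G'$
alone. Apply Lemma~\ref{lem:lacon}, and recall that $\col_r\le\wcol_r$.

\item (2) $\Rightarrow$ (3) and (2) $\Rightarrow$ (4). Targets have degree at
most $\col_1(L,\pi)\le f(1)$, and $\wcol_r(L,\pi)\le f(r)^r$. Apply
Lemmas~\ref{lem:shrub} and~\ref{lem:parity} with $d=f(1)$. The signature and the
bounds on diameter and target-degree depend only on $d$. By
Fact~\ref{fact:col}, the graphs $F$ and the graphs $P$ form classes of bounded
expansion.

\item (3) $\Rightarrow$ (1). A transduction keeps the vertices of degree one and
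joins two of them if their distance lies in the fixed finite set $S$.

\item (4) $\Rightarrow$ (1). A transduction marks the targets by a unary
relation, keeps them, and joins two of them if they have exactly $j$ common
neighbors for some odd $j\le d$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:side}]
For treedepth, repeat the preceding proof with $r=\infty$, using
Fact~\ref{fact:col}(c) and $\wcol_r\le\wcol_\infty$.

For treewidth, a bound on $\col_\infty$ bounds $\wcol_r$ for each fixed finite
$r$, by Fact~\ref{fact:col}(a). So the number $b$ stays bounded in both uses of
Lemma~\ref{lem:lift}, and it remains to check that each construction keeps
$\col_\infty$ bounded. Inequality~\eqref{eq:copy} holds for $\col_r$ by the same
projection. In Lemma~\ref{lem:shrub}, an old vertex reaches only vertices that it
reaches in $L$, and a new vertex reaches only vertices of its component $K$ and
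the at most two neighbors of $K$. In Lemma~\ref{lem:lift} we have
\[
\col_r(B,\pi)\le 1+b\cdot\wcol_s(G,\sigma)\cdot\col_{sr}(G,\sigma)
\quad\text{for all }r.
\]
Indeed, a target reaches only itself and its at most $b\cdot\wcol_s(G,\sigma)$
neighbors. Suppose that $h\ne v$ is $r$-reachable from $v\in H$. Then $h\in H$,
and a witnessing path ends in some edge $th$. Lift this path to $G$ as before. Up
to the start of its last piece, which leads from $t$ to $p(h)$, the lifted walk
has no vertex smaller than $p(v)$. Since $p(h)\le p(v)$, the last piece has a
first vertex $w$ with $w\le p(v)$. Then $w$ is $sr$-reachable from $p(v)$ and
$p(h)\in W_s^G(w)$, which gives the bound.
\end{proof}

\section{Proof of the Locality Lemma}\label{sec:local}

Fix a set $V$ with a metric, in which infinite distances are allowed. A
\emph{condition} is an arbitrary relation on $V$ whose coordinates are named by
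finitely many distinct variables. We say that it \emph{involves} these variables.
A condition is \emph{$r$-tight} if, whenever it holds, the values of its
variables are pairwise at distance at most $r$. In particular, every condition
that involves at most one variable is $r$-tight for every $r$.

\begin{lem}\label{lem:tight}
If $\psi(\bar x,z)$ is a Boolean combination of $n$ conditions that are
$r$-tight, then $\exists z\,\psi(\bar x,z)$ is a Boolean combination of
$4r$-tight conditions in variables from $\bar x$, whose number is bounded in
terms of $n$.
\end{lem}

\begin{proof}
Write $\psi$ in disjunctive normal form, treat each disjunct separately, and move
the literals that do not involve $z$ out of the quantifier. We may thus assume
that
\[
\psi=A\land\neg B_1\land\dots\land\neg B_k,\qquad k\le n,
\]
where $A$ is a possibly empty conjunction of $r$-tight conditions involving $z$,
and each $B_i$ is an $r$-tight condition involving $z$. If $B_i$ involves only
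$z$, then $\neg B_i$ is itself $r$-tight and can be moved into $A$. So we may
assume that each $B_i$ involves a variable from $\bar x$.

For given values of $\bar x$, regard $A,B_1,\dots,B_k$ as sets of values for $z$.
Then $\exists z\,\psi$ says that $B_1,\dots,B_k$ do not cover $A$. Every element
of one of these sets is within distance $r$ of the value of every variable from
$\bar x$ that the set involves. In particular, each $B_i$ has diameter at most
$2r$.

We may assume that $A$, too, always has diameter at most $2r$. This is automatic
if $A$ involves a variable from $\bar x$. Otherwise $A$ is a fixed set. If no
values of $\bar x$ make the $B_i$ cover it, then $\exists z\,\psi$ is always true
and we are done. If some values do, then $A$ is a union of $k$ \emph{fixed} sets
of diameter at most $2r$. In that case $\exists z\,\psi$ is the disjunction of the
$k$ statements in which $A$ is replaced by one of these sets, and we treat each
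of them separately.

For nonempty $I\subseteq\{1,\dots,k\}$, let $C_I$ be the condition
\[
A\subseteq\bigcup_{i\in I}B_i\qquad\text{and}\qquad
A\cap B_i\ne\emptyset\ \text{ for all }i\in I.
\]
Its variables are those from $\bar x$ that are involved in $A$ or in some $B_i$
with $i\in I$. When $C_I$ holds, each of their values is within distance $r$ of a
point of $A$, so any two are within distance $r+2r+r$. Thus $C_I$ is $4r$-tight.
So is the condition $A\ne\emptyset$, whose variables are those from $\bar x$ that
are involved in $A$. The sets $B_i$ cover $A$ exactly when those that meet $A$
cover it, and therefore
\[
\exists z\,\psi\quad\iff\quad
(A\ne\emptyset)\ \land\bigwedge_{\emptyset\ne I\subseteq\{1,\dots,k\}}\neg C_I.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Measure distances on $V(G)$ after deleting all edges incident to $U$. Formulas
are still evaluated in $G$. Equalities and atoms with one variable are $1$-tight.
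Any other atom $R(x,y)$ is equivalent to
\[
\bigl(R(x,y)\land x\notin U\land y\notin U\bigr)\ \lor\
\bigvee_{u\in U}\bigl(x=u\land R(u,y)\bigr)\ \lor\
\bigvee_{u\in U}\bigl(y=u\land R(x,u)\bigr).
\]
The first term is a $1$-tight condition, and the others are built from at most
$4b$ conditions with one variable. By induction on subformulas and
Lemma~\ref{lem:tight}, $\phi(x,y)$ is equivalent in $G$ to a Boolean combination
of $4^q$-tight conditions, whose number is bounded in terms of $\phi$ and $b$.
Let $c(v)$ record which of the one-variable conditions among them hold at $v$.

Distinct vertices $v,w$ that are $4^q$-separated by $U$ are at distance greater
than $4^q$. Hence every condition in the combination that involves both $x$ and
$y$ fails at $(v,w)$. The truth values of all the others are determined by $c(v)$
and $c(w)$.
\end{proof}

\end{document}
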